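\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\SPSP}[2]{\sum\prod^{[#1]}\sum\prod^{[#2]}}

\begin{document}

\title{Reduction to depth $4$ without balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
  Tavenas~\cite{Tav13} proved that an $n$-variate polynomial of degree
  $d$ with a circuit of size $s$ has a depth four circuit of size
  $2^{O(\sqrt{d\log(ds)\log n})}$, which is homogeneous when the
  polynomial is. His proof, like the shorter one of Chillara, Kumar,
  Saptharishi and Vinay~\cite{CKSV16}, begins by balancing the circuit
  with the method of Valiant, Skyum, Berkowitz and
  Rackoff~\cite{VSBR83}.

  We show that this step can be dropped. We cut a computation of degree
  $e$ at degree $e-t$ instead of $e/2$, where $t$ is the desired bottom
  fan-in. The cofactors created by the cut then have degree less than
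  $t$, and never have to be decomposed. The theorem follows from two
  short inductions, with the same bounds on size and fan-in, over any
  commutative ring.
\end{abstract}

\section{Introduction}

Hyafil~\cite{Hya79} showed how to parallelize an arithmetic circuit of
small degree by cutting it at the multiplications where the degree
crosses a threshold. His construction has quasi-polynomial size.
Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR83} made the size
polynomial, and Agrawal and Vinay~\cite{AV08} derived from their method
a reduction to depth four. Koiran~\cite{Koi12} sharpened this reduction
by going through branching programs. Tavenas~\cite{Tav13} then obtained
the size $2^{O(\sqrt{d\log(ds)\log n})}$ for $n$-variate polynomials of
degree $d$ with circuits of size $s$. When $s$ and $d$ are polynomial
in $n$ this is $n^{O(\sqrt d)}$, which Kumar and Saraf~\cite{KS14}
showed to be optimal in general for homogeneous depth four circuits.

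Tavenas' proof has three steps. The circuit is homogenized. It is then
\emph{balanced}: it is rebuilt so that each non-scalar product has at
most five factors, each of at most half its degree. Finally, the parse
trees of the upper part of the balanced circuit are analyzed. The
simplest proof we know of is that of Chillara, Kumar, Saptharishi and
Vinay~\cite[Section~2]{CKSV16}. They replace the third step by a
repeated expansion of the factors of large degree, but they quote the
balancing theorem, which is the most delicate of the three steps. Its
proof attaches a quotient polynomial to each pair of gates, establishes
one decomposition for gates and another for quotients, and substitutes
the first into the second to repair a factor whose degree is still too
large.

The cut of~\cite{Hya79,VSBR83} has also been used directly in recent
work on identity testing. Chukhin, Gajulapalli, Golovnev and
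Mihajlin~\cite{CGGM26} use a set-multilinear form of it, and
Sheshadri~\cite[Section~9.3]{She26} uses it to obtain sums of products
of low degree polynomials. The split in~\cite{She26} is into two factors
of comparable degrees, and new gates are built to compute the cofactors.

In this paper we prove Tavenas' theorem with no balancing, no parse
trees and no circuit for the cofactors. We use the classical cut only in
a weak form, as a membership in an ideal, and we prove it in a few lines
(Proposition~\ref{Prop_cut}). We apply it at distance $t$ from the top
degree, where $t$ is the desired bottom fan-in. The cofactors are then
already small enough to be written as sums of monomials, so nothing
needs to be known about them except their degree. An induction on the
degree finishes the proof (Lemma~\ref{Lem_main}). No outside result is
used.

Our contribution is this choice of threshold, and the observation that
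it makes balancing unnecessary. The other ingredients are known. Working
with the homogeneous parts of the gates goes back to
Strassen~\cite{Str73}, and expanding large factors repeatedly is the
scheme of~\cite{CKSV16}. Removing degree $t$ at each step is the
analogue for circuits of cutting a branching program into consecutive
blocks, as in~\cite{Koi12}. Our bound on the number of cuts is
essentially the count of critical vertices in the tree partitions of
Gazit, Miller and Teng~\cite{GMT88}.

\section{Arithmetic Circuits}

Polynomials have their coefficients in an arbitrary commutative ring
$R$, and logarithms are in base $2$. We use the model of~\cite{Tav13}.

\begin{definition}
  A circuit is a directed acyclic graph with one output. Each of its
  vertices, or gates, is an input (a variable or a constant), or
  computes the sum or the product of its children. The fan-in of a gate
  is its number of children and is not restricted. The size of the
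  circuit is the number of gates.

  Variables have formal degree $1$ and nonzero constants have formal
  degree $0$. A $\times$-gate adds the formal degrees of its children
  and a $+$-gate takes their maximum. The circuit is homogeneous if the
  children of any $+$-gate share the same formal degree.
\end{definition}

A $\SPSP{r}{t}$ circuit computes a sum of products of at most $r$
polynomials, each written as a sum of monomials of degree at most $t$.
As usual, the coefficient of a monomial is not counted in the bottom
fan-in $t$; Remark~\ref{Rem_coeff} shows that counting it changes
nothing. A bound $O(\alpha)$ on a fan-in is understood to allow fan-in
$1$, however small $\alpha$ is.

For a gate $v$, we write $v_e$ for the homogeneous part of degree $e$ of
the polynomial computed by $v$. The zero polynomial is regarded as
homogeneous of every degree. This is only a notation: we do not build a
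circuit for the $v_e$.

\section{Upper bounds}

The result we prove is Theorem~1 of~\cite{Tav13}. We take $d\geq1$ and
$n\geq2$, so that the parameters are defined. As in~\cite{Tav13}, the
variables are among the gates, so $n\leq s$.

\begin{theorem}[Tavenas]\label{Thm_main}
  Suppose that $f\in R[x_1,\ldots,x_n]$ has degree at most $d$ and has a
  circuit of size $s$. Put
  \[
    \alpha=\sqrt{d\,\frac{\log n}{\log(ds)}}
    \qquad\text{and}\qquad
    \beta=\sqrt{d\,\frac{\log(ds)}{\log n}}.
  \]
  Then $f$ has a $\SPSP{O(\alpha)}{\beta}$ circuit of size
  $2^{O(\sqrt{d\log(ds)\log n})}$. This circuit is homogeneous whenever
  $f$ is homogeneous.
\end{theorem}

The given circuit need not be homogeneous, and its gates may have degree
larger than $d$. The bound for the permanent and the reduction to depth
three in~\cite{Tav13} are consequences of this statement (the latter by
the method of Gupta, Kamath, Kayal and Saptharishi~\cite{GKKS13}). Their
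derivations are unchanged, and we do not repeat them.

\section{A useful proposition}

The next proposition is a weak form of the decomposition
of~\cite{Hya79,VSBR83}. It expresses that degrees above $m$ can only be
reached by first multiplying two polynomials of degree at most $m$.

\begin{proposition}\label{Prop_cut}
  Consider a circuit with at most $L$ $\times$-gates, all of fan-in $2$.
  For every gate $v$ and all integers $e>m\geq1$, the polynomial $v_e$
  is a sum of at most $Lm^2$ terms of the form
  \[
    q\cdot a_i\cdot b_j
    \qquad\text{with}\qquad i,j\leq m<i+j\leq e,
  \]
  where $a$ and $b$ are gates and $q$ is a homogeneous polynomial of
  degree $e-i-j$.
\end{proposition}

\begin{proof}
  Let $I$ be the ideal generated by the products $a_ib_j$, where
  $a\times b$ is a $\times$-gate and $i,j\leq m<i+j$. These conditions
  force $i,j\geq1$, so there are at most $Lm^2$ generators. We show by
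  induction along the circuit that $v_e\in I$ for all $e>m$.
  \begin{itemize}
  \item If $v$ is an input, then $v_e=0$ because $e\geq2$.
  \item If $v$ is a $+$-gate, then $v_e$ is the sum of the $a_e$ over
    its children $a$, and these lie in $I$.
  \item If $v=a\times b$, then $v_e=\sum_{i+j=e}a_ib_j$. A term with
    $i>m$ or $j>m$ lies in $I$ by induction. Any other term is a
    generator.
  \end{itemize}
  So $v_e$ is a combination of the generators with polynomial
  coefficients. The generators are homogeneous, so keeping the part of
  degree $e$ of this combination gives the stated form. \qed
\end{proof}

\section{Proof of Theorem~\ref{Thm_main}}

In a term $q\,a_ib_j$, the factors $a_i$ and $b_j$ come from gates of
the given circuit, so Proposition~\ref{Prop_cut} applies to them again.
It does not apply to $q$. With the usual threshold $m\approx e/2$, the
degree of $q$ may be close to $e/2$, and one needs a way of decomposing
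$q$ too. With $m=e-t$, the degree of $q$ is less than $t$ and we can
leave $q$ as it is.

For instance, the comb $x_1(x_2(\cdots x_e))$ is the example which
motivates balancing in~\cite{Tav13}. Our cut writes it as
$(x_1\cdots x_{t-1})\cdot x_t\cdot(x_{t+1}\cdots x_e)$ and continues
with the last factor, so it stops after about $e/t$ steps. The next
lemma shows that no circuit needs more than $2e/t$ cuts per product.

\begin{lemma}\label{Lem_main}
  Consider a circuit with at most $L$ $\times$-gates ($L\geq1$), all of
  fan-in $2$, and integers $1\leq t\leq d$. For every gate $v$ and every
  $e\leq d$, the polynomial $v_e$ is a sum of at most $(Ld^2)^{2d/t}$
  products of at most $4d/t$ factors. In each product, the factors are
  homogeneous, and their degrees are at most $t$ and add up to $e$.
\end{lemma}

The theorem follows from the lemma by choosing $t$.

\begin{proof}[of Theorem~\ref{Thm_main}]
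  We have $\alpha\beta=d$, $\beta\geq\sqrt d\geq1$ and
  \begin{align}\label{Eq_param}
    \alpha\log(ds)=\beta\log n=\sqrt{d\log(ds)\log n}.
  \end{align}
  If $\beta\geq d+1$, it is enough to write $f$ as the sum of its
  monomials, of which there are at most
  $(n+1)^d\leq2^{O(\beta\log n)}$. Otherwise $\alpha>1/2$, and
  $t=\lfloor\beta\rfloor$ satisfies $1\leq t\leq d$ and
  $d/t\leq2\alpha$.

  Replace each $\times$-gate by a chain of products of fan-in $2$. This
  gives at most $L=s^2$ $\times$-gates. Apply Lemma~\ref{Lem_main} to the
  output gate for $e=0,\ldots,d$, add the results, and discard the zero
  products. Then $f$ is a sum of at most $T=(d+1)(ds)^{8\alpha}$
  products of at most $8\alpha$ homogeneous polynomials of degree at
  most $t$. Write each of these polynomials as a sum of at most $n^t$
  monomials, with one $\times$-gate and one constant per monomial. We
  obtain a $\SPSP{8\alpha}{\beta}$ circuit of size at most
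  \[
    1+n+T\bigl(1+8\alpha(1+2n^t)\bigr)
    =2^{O(\alpha\log(ds)+\beta\log n)},
  \]
  which is the required bound by~(\ref{Eq_param}).

  If $f$ is homogeneous, use only $e=\deg f$. All the products then have
  degree $e$, and each lower $+$-gate adds monomials of a single degree.
  So the circuit is homogeneous. \qed
\end{proof}

It remains to prove the lemma.

\begin{proof}[of Lemma~\ref{Lem_main}]
  Put $M=Ld^2$ and $k(e)=\max(0,\,2e/t-1)$. We show by induction on $e$,
  for all gates at once, that $v_e$ has an expression of the required
  form with at most $M^{k(e)}$ products of at most $2k(e)+1$ factors.
  This is enough, because $k(e)\leq2d/t-1$.

  If $e\leq t$, we take $v_e$ itself as the only factor.

  If $e>t$, Proposition~\ref{Prop_cut} with $m=e-t$ writes $v_e$ as a
  sum of at most $M$ terms $q\,a_ib_j$, where $i,j\leq e-t$ and $q$ is
  homogeneous of degree $e-i-j$ with $0\leq e-i-j<t$. For each term,
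  $k(i)+k(j)$ is one of the four numbers
  \[
    0,\qquad \frac{2i}t-1,\qquad \frac{2j}t-1,\qquad \frac{2(i+j)}t-2.
  \]
  None of them exceeds $2e/t-2$. Hence
  \[
    k(i)+k(j)\leq k(e)-1.
  \]
  Expand $a_i$ and $b_j$ by the induction hypothesis and multiply out,
  keeping $q$ as one factor. Each of the at most $M$ terms gives at most
  $M^{k(i)+k(j)}\leq M^{k(e)-1}$ products, so there are at most
  $M^{k(e)}$ products in all. Each product has at most
  \[
    1+(2k(i)+1)+(2k(j)+1)\leq2k(e)+1
  \]
  factors. These are homogeneous of degree at most $t$, and their
  degrees add up to $(e-i-j)+i+j=e$. \qed
\end{proof}

\begin{remark}\label{Rem_coeff}
  Theorem~\ref{Thm_main} also holds if the coefficient of a monomial is
  counted in the bottom fan-in. The case $\beta\geq d+1$ is unchanged.
  If $2\leq\beta<d+1$, the same proof applies with
  $t=\lfloor\beta\rfloor-1\geq\beta/3$, and $8\alpha$ becomes
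  $12\alpha$. If $\beta<2$, then $d\leq3$ and $\alpha>1/2$. We then
  compute the $O(n^3)$ monomials of $f$ at the upper $\times$-gates, with
  fan-in at most $4$, and use gates of fan-in $1$ on the two levels
  below.
\end{remark}

\end{document}
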